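# Distribution of chaotic quantum resonances at finite Ehrenfest time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The resonances of an open chaotic system depend on the ratio $\tau$ of its Ehrenfest time to its dwell time $t_d$. We determine the full distribution of their decay rates for quantized cat maps with a narrow opening, at any fixed $\tau>0$ and for a density-one set of Hilbert space dimensions. In the limit of a vanishingly weak random reflection at the lead, the fraction of states with decay rate below $y/t_d$ tends to $e^{-\tau}(1-1/y)$ for $y\ge1$, and to zero for $y<1$. For an ideal lead, where nothing is random, the integrated form of this law holds as an upper bound. The proof combines a boundary condition at the opening with an exact solution for the survival probabilities before and after the Ehrenfest time.

## I. Introduction

Two times govern the decay of a wave out of a chaotic cavity. A classical particle leaves after the dwell time $t_d$, while a wave packet stops following classical trajectories after the Ehrenfest time $t_E$. One therefore expects a fraction $1-e^{-t_E/t_d}$ of the states to escape ballistically and the rest to form long-lived resonances. We ask how the decay rates $\Gamma$ of these resonances are distributed.

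Micklitz and Altland [1] approached this problem through semiclassical boundary conditions on individual trajectories. They obtained a characteristic rate which, after a phenomenological renormalization, equals $1/t_d$. They left open the fluctuations of $\Gamma$, and whether the agreement of their estimate with random matrix theory at $t_E\sim t_d$ is accidental. The most precise prediction is due to Schomerus and Tworzydło [2]. From a wave packet argument and numerics, they proposed that the long-lived resonances follow the law of truncated random unitary matrices [3], with the matrix dimension reduced by $e^{-t_E/t_d}$. This agrees with the fractal Weyl law [4].

Rigorous work includes spectral gaps [5,7] and upper bounds on the number of resonances [6–8]. Spectra or limiting distributions are known for Walsh-quantized baker's maps [9], for maps with a fixed partial absorption [10], and for a cat map that traps a single point [11]. To our knowledge, the law proposed in Ref. [2] has not been derived from any chaotic dynamics. Reference [12] reviews the problem.

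Here we derive it for cat maps. For an $N$-dimensional Hilbert space the density of decay rates is

$$
\rho(\Gamma)\simeq N e^{-t_E/t_d}\,\frac{\Theta(\Gamma-1/t_d)}{t_d\,\Gamma^2},\tag{1}
$$

where $\Theta$ is the step function. The dynamics inside the cavity is deterministic. Our lower bound on the number of resonances needs a weak random reflection at the lead, which is sent to zero after the semiclassical limit. The upper bound does not need it.

We proceed in three steps. Section II introduces the boundary condition on a toy model. Section III states the theorem and uses the boundary condition to relate resonances to survival probabilities at finite times. Section IV evaluates these probabilities for short and long trajectories and completes the proof. Section V summarizes, and two appendices contain the estimates.

## II. One-dimensional toy model

Take a ring of $N$ sites on which a particle advances by one site per step, $U|m\rangle=|m+1\rangle$. Let $P$ project on the site attached to the lead. A particle arriving there is reflected with amplitude $\delta V$, where $0\le\delta<1$ and $|V|=1$. The open propagator is

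$$
M_\delta=U(1-P+\delta V),\tag{2}
$$

with $V$ acting on the range of $P$ only. An eigenvalue $z$ has decay rate $\Gamma=-\ln|z|^2$. Following an eigenfunction once around the ring gives the boundary condition

$$
S(z)=\delta V,\qquad S(z)=z^N .
$$

Thus $\Gamma=(2/N)\ln(1/\delta)$, which diverges for an ideal lead.

The same fact can be read off from the survival operator

$$
D_n=M^{\dagger n}M^n,\qquad M\equiv M_0,\tag{3}
$$

whose eigenvalues are probabilities to remain inside for $n$ steps. On the ring they all equal $0$ or $1$, and they all vanish for $n\ge N$. In a chaotic cavity intermediate values appear after the Ehrenfest time, and these determine the finite decay rates.

## III. Chaotic cavity

### A. Model and main result

Let $A\in SL_2(\mathbb Z)$ have $|\mathrm{tr}A|>2$ and Lyapunov exponent $\lambda$. Write $\mathbf e(x)=e^{2\pi i x}$. On $\mathbb C^N$, with $2\pi\hbar=1/N$, define

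$$
X|m\rangle=\mathbf e(m/N)|m\rangle,\qquad Z|m\rangle=|m+1\rangle,\qquad T(v)=X^{a}Z^{b}\quad\text{for } v=(a,b)\in\mathbb Z^2 .
$$

A quantized cat map [13] is a unitary $U$ such that $U^\dagger T(v)U$ equals $T(Av)$ up to a phase, for all $v$. An example is $U_{m'm}=N^{-1/2}\mathbf e\big((2m^2-m'm)/N\big)$, for which $\mathrm{tr}A=4$.

The opening $P$ projects on $K$ consecutive sites, located anywhere. We put

$$
\epsilon=K/N,\qquad t_d=1/\epsilon,\qquad t_E=\lambda^{-1}\ln N .
$$

The open propagator is given by Eq. (2), where $V$ is now a Haar distributed unitary on the $K$ lead channels. The average over $V$ is denoted by $\mathbb E$.

Let $\mathcal N_\delta(y)$ be the fraction of the $N$ eigenvalues of $M_\delta$, counted with algebraic multiplicity, that have $\Gamma t_d\le y$. Define

$$
F_\delta(y)=\int_0^y\mathcal N_\delta(y')\,dy'=\frac1N\sum_j(y-\Gamma_jt_d)_+ .
$$

The corresponding function for Eq. (1) is $F_*(y)=e^{-\tau}(y-1-\ln y)$ for $y\ge1$, and $F_*(y)=0$ for $y<1$.

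**Theorem.** *Fix $A$ and $0<\tau<\infty$. For each $N$ choose a quantization and an opening such that $t_E/t_d\to\tau$. There is a set of integers $N$ of density one along which the following holds for every $y>0$.*

*(a) For the ideal lead,*

$$
\limsup_{N\to\infty}F_0(y)\le F_*(y).
$$

*(b) For all sufficiently small $\delta>0$,*

$$
\limsup_{N\to\infty}\mathbb E\,|F_\delta(y)-F_*(y)|\le C_{y,\tau}\frac{\ln\ln(1/\delta)}{\ln(1/\delta)} .\tag{4}
$$

*Consequently,*

$$
\lim_{\delta\to0}\ \limsup_{N\to\infty}\ \mathbb E\left|\mathcal N_\delta(y)-e^{-\tau}\Big(1-\frac1y\Big)_+\right|=0 .\tag{5}
$$

Below, $\langle B\rangle=N^{-1}\mathrm{tr}B$ and $\|B\|_p=\langle|B|^p\rangle^{1/p}$. The singular values $\sigma_i(B)$ are listed in decreasing order, and $\ln^+=\max(\ln,0)$.

### B. Life times from the boundary condition

This subsection holds for any unitary $U$ and any orthogonal projector $P$ of rank $K\geq 1$. For $|z|<1$ define the $K\times K$ matrices

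$$
G(z)=P(1-zU^\dagger)^{-1}P,\qquad S(z)=1-G(z)^{-1}.
$$

The spectral theorem gives $G+G^\dagger\ge1$. Hence $G$ is invertible, and

$$
1-S^\dagger S=(G^\dagger)^{-1}(G+G^\dagger-1)G^{-1}\ge0 .
$$

The contraction $S$ is a form of the discrete-time scattering matrix [14]. The identity $\det(1-BC)=\det(1-CB)$ gives

$$
\det(z-M_\delta)=\det(-U)\,\det(1-zU^\dagger)\,\det G(z)\,\det\big(\delta V-S(z)\big).
$$

The boundary condition is therefore $\det(S(z)-\delta V)=0$.

The product of the first three factors is holomorphic and nonzero in the unit disc, and has modulus one at $z=0$. Let an overline denote the average over the circle $|z|=r\equiv e^{-y\epsilon/2}$. Jensen's formula gives

$$
\overline{\ln|\det(S-\delta V)|}=\overline{\ln|\det(z-M_\delta)|}=N\ln r+\frac K2F_\delta(y).\tag{6}
$$

We compare this with a quantity defined at finite time,

$$
H(y,\theta)=\frac1\theta\big\langle\ln^+(e^{y\theta}D_n)\big\rangle,\qquad \theta=n\epsilon .
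$$

**Proposition 1.** *For every $n\ge1$, every $V$ and $0\le\delta<1$,*

$$
F_\delta(y)\le H(y,\theta)+2\delta e^{y\theta/2}.\tag{7}
$$

*If $\delta>0$ and $\ell=\ln(1/\delta)\ge y/2$, then*

$$
\mathbb EF_\delta(y)\ge H(y,\theta)-\frac{2\ell}{\theta}-h\Big(\frac y{2\ell}\Big),\qquad h(x)=x\ln\frac{e^2}{x}.\tag{8}
$$

These bounds are a finite-dimensional, quantitative version of two known principles. High powers of an operator determine the radial part of its Brown measure [15], and weak noise makes the eigenvalues follow that measure [16].

*Proof of Eq. (7).* Weyl's inequality [17] states that the sum of $\ln^+|z_j|$ over the eigenvalues of a matrix is at most the sum of $\ln^+\sigma_j$. Applied to $r^{-n}M_\delta^n$, it bounds $F_\delta$ by $H$ with $M_\delta$ in place of $M$.

Both propagators are contractions, so $\|M_\delta^n-M^n\|_1\le n\epsilon\delta=\theta\delta$. The function $x\mapsto\ln^+(e^{y\theta}x^2)$ has Lipschitz constant $2e^{y\theta/2}$. The claim follows from $\sum_i|\sigma_i(B)-\sigma_i(C)|\le\mathrm{tr}|B-C|$ [17].

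*Proof of Eq. (8).* Put $\mathcal L(S)=\sum_i\ln\max(\sigma_i(S),\delta)$. We first bound $\mathcal L$ from below by changing the boundary condition in time. For a unitary $R$ on $\mathbb C^N$, define on $n$ copies of the cavity

$$
\mathcal U_R(\phi_1,\dots,\phi_n)=(RU\phi_n,U\phi_1,\dots,U\phi_{n-1}).
$$

Open each copy with $P$, and call the resulting scattering matrix $\mathcal S_R$. The open propagator has characteristic polynomial $\det(z^n-RM^n)$. By the polar decomposition we may choose $R$ with $RM^n=D_n^{1/2}$. The first equality in Eq. (6), applied to this system with $\delta=0$, gives

$$
\overline{\mathcal L(\mathcal S_R)}\ge\overline{\ln|\det\mathcal S_R|}=\sum_i\ln\max\big(\sigma_i(M^n),r^n\big)=n\Big[N\ln r+\frac K2H\Big].
$$

For $R=1$, a Fourier transform over the copies decomposes $\mathcal S_1(z)$ into the blocks $S(\mathbf e(a/n)z)$, $a=1,\dots,n$. Thus $\overline{\mathcal L(\mathcal S_1)}=n\,\overline{\mathcal L(S)}$.

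The difference $\mathcal U_R-\mathcal U_1$ has rank at most $N$. By the resolvent identity, so does $\mathcal S_R-\mathcal S_1$. Hence $\sigma_i(\mathcal S_1)\ge\sigma_{i+N}(\mathcal S_R)$. Every term of $\mathcal L$ lies in $[-\ell,0]$, so $\mathcal L(\mathcal S_1)\ge\mathcal L(\mathcal S_R)-N\ell$. We obtain

$$
\overline{\mathcal L(S)}\ge N\ln r+\frac K2\Big[H-\frac{2\ell}\theta\Big].\tag{9}
$$

Next we average over $V$ at fixed $z$. By Haar invariance we may take $S=\mathrm{diag}(\sigma_i)$ and multiply the columns of $V$ by independent uniform phases $w_i$. The determinant of $S-\delta V$ is affine in each $w_i$. The phase average of $\ln|a+bw|$ is $\ln\max(|a|,|b|)$. Applying this one variable at a time shows that the mean logarithm of the determinant is at least the logarithm of any one of its coefficients, in modulus.

Choose the coefficient of $\prod_{i\in J}w_i$, where $J=\{i:\sigma_i<\delta\}$. Then

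$$
\mathbb E\ln|\det(S-\delta V)|\ge\mathcal L(S)+\mathbb E\ln|\det V_{JJ}|.\tag{10}
$$

Let $l=|J|$. The $l$ relevant columns of $V$ are distributed as $Y(Y^\dagger Y)^{-1/2}$, where $Y$ is a $K\times l$ standard complex Gaussian matrix. Hadamard's and Jensen's inequalities give $\mathbb E\ln\det Y^\dagger Y\le l\ln K$. By Gram–Schmidt, $|\det Y_{JJ}|^2$ is a product of Gamma variables of shapes $i=1,\dots,l$, whose mean logarithms are at least $\ln i-1$. Therefore

$$
\mathbb E\ln|\det V_{JJ}|^2\ge l\ln l-2l-l\ln K=-K\,h(l/K).\tag{11}
$$

Finally, $\ln|\det S|\le-l\ell$, whereas Eq. (6) with $\delta=0$ gives $\overline{\ln|\det S|}\ge N\ln r=-Ky/2$. Thus $\bar l/K\le y/2\ell$. Since $h$ is concave and increasing on $[0,1]$, Eqs. (6) and (9)–(11) yield Eq. (8). ∎

## IV. Evaluation and discussion

It remains to find the spectrum of $D_n$ when $n\epsilon\to\theta$. With $P_j=U^{-j}PU^j$ and $q_j=1-P_j$,

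$$
D_n=q_0q_1\cdots q_{n-1}\,q_{n-1}\cdots q_1q_0 .
$$

We first make the width of the opening constant on dyadic ranges $L<N\le2L$, where $L$ is a power of two. Replace $P$ by the projector on the sites with $m/N$ in an arc of length $\lambda\tau/\ln L$ and the same left end. This changes $P$ by $o(\epsilon)$ and $D_n$ by $o(1)$ in $\|\cdot\|_1$, so the limiting spectral distribution of $D_n$ is unaffected. In computing that distribution we let $\epsilon$ denote the length of this arc.

A *pattern* is a surjection $\pi:\{1,\dots,m\}\to\{1,\dots,b\}$. Two labels $a\ne a'$ *cross* if the sequence $\pi(1),\dots,\pi(m)$ contains the subsequence $a,a',a,a'$ or $a',a,a',a$. For distinct times $\mathbf j=(j_1,\dots,j_b)$ put

$$
W_\pi(\mathbf j)=\langle P_{j_{\pi(1)}}\cdots P_{j_{\pi(m)}}\rangle .
$$

Let $\kappa_\pi(\mathbf j)=0$ if two crossing labels have $|j_a-j_{a'}|>t_E$, and $\kappa_\pi(\mathbf j)=1$ otherwise.

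**Lemma 2.** *For large $N$ and $|i-j|\le t_E/2$ one has $\|[P_i,P_j]\|_1\le N^{-1/10}$. Along a set of $N$ of density one, for every $\pi$ and $\theta$,*

$$
\sum_{\mathbf j}\big|W_\pi(\mathbf j)-\epsilon^b\kappa_\pi(\mathbf j)\big|\to0,\tag{12}
$$

*where the sum runs over distinct times in $[0,\theta/\epsilon]$.*

The proof is in Appendix A. This lemma is the only place where the cat map enters. It says that images of the opening commute when they are less than $t_E$ apart, and behave as free variables otherwise. Such mixtures of commutation and freeness are studied abstractly in Ref. [18]. The underlying picture is that of effective random matrix theory in transport [19], and freeness in quantum maps is also studied in Ref. [20].

### A. Short trajectories

The trace $\langle D_n^k\rangle$ describes a closed path that runs $k$ times from the rescaled time $0$ to $\theta$ and back. It has $2k$ monotone strands. Expand every $q_j=1-P_j$. A term is specified by a collection of *visits* $(t_a,E_a)$. Here $t_a=\epsilon j_a$, and $E_a$ is the nonempty set of strands on which $P_{j_a}$ is chosen. Two visits cross if their points interlace along the path.

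Equation (12) gives

$$
m_k(\theta)\equiv\lim\langle D_n^k\rangle=\sum_{b\ge0}\ \int\limits_{0<t_1<\dots<t_b<\theta}d^bt\sum_{E_1,\dots,E_b}(-1)^{\sum_a|E_a|}\,\kappa ,\tag{13}
$$

where $\kappa$ forbids crossings between visits more than $\tau$ apart. The series is dominated by $\exp(4^k\theta)$. Appendix B justifies taking the limit term by term.

For $\theta\le\tau$ nothing is forbidden. Since $\sum_{E\ne\emptyset}(-1)^{|E|}=-1$, we get

$$
m_k(\theta)=e^{-\theta}\qquad\text{for all }k\ge1 .
$$

The limiting survival probabilities are thus $0$ and $1$, as in the toy model. Escape before the Ehrenfest time is deterministic.

### B. Long trajectories

Now let $\theta=\tau+s$ with $s>0$. Shifting the earliest visit in Eq. (13) to time zero shows that $m_k'(\theta)$ is the same series with one additional visit pinned at $t=0$.

The pinned visit occupies some number $l\ge1$ of the $k$ turning points at time zero. At each of these it uses one adjacent strand or both, which gives the weight $-1-1+1=-1$. The occupied turning points cut the path into $l$ arcs, consisting of $k_1,\dots,k_l$ round trips.

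Call the other visits *early* if $t<\tau$ and *late* if $t>\tau$. A late visit may not cross the pinned one, so it lies within a single arc. Late visits in different arcs never cross.

Early visits are constrained only by late ones. For a fixed configuration of late visits they therefore sum to $\exp\int_0^\tau w(t)\,dt$. Here $w(t)$ is the sum of $(-1)^{|E|}$ over the visits $(t,E)$ that cross no visit later than $t+\tau$. It has two kinds of terms.

1. Sets $E$ within arc $i$ contribute $w_i(t)$, the function obtained by closing that arc into a path of its own.

2. Suppose $E$ meets exactly the arcs in a set $I$ with $|I|\ge2$. It crosses a late visit in arc $i$ precisely when one of its points lies between two points of that visit along the arc. The part of $E$ in arc $i\in I$ may therefore be any nonempty subset of a certain set of allowed strands. That set is nonempty, since it contains the first strand of the arc. Each $i\in I$ thus contributes a factor $-1$, and the total is $\sum_{|I|\ge2}(-1)^{|I|}=l-1$.

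Hence $w=\sum_iw_i+l-1$. The sum over late visits now factorizes over the arcs and gives $e^{(l-1)\tau}\prod_im_{k_i}(\theta)$. In terms of $\mu_k(s)=e^\tau m_k(\tau+s)$, the sum over the occupied turning points becomes

$$
\mu_k'=\sum_{l=1}^k(-1)^l\,\frac kl\sum_{\substack{k_1+\dots+k_l=k\\ k_i\ge1}}\mu_{k_1}\cdots\mu_{k_l},\qquad \mu_k(0)=1.\tag{14}
$$

The Ehrenfest time has dropped out of this system.

For $\psi(\zeta)=\sum_{k\ge1}\mu_k\zeta^k$, Eq. (14) reads $\partial_s\psi=-\zeta\partial_\zeta\psi/(1+\psi)$, with $\psi=\zeta/(1-\zeta)$ at $s=0$. The system is triangular, so its solution is unique. Differentiation shows that it is given by

$$
\zeta=\frac{\psi}{1+\psi}\,e^{s/(1+\psi)} .\tag{15}
$$

Since $0\le D_n\le1$, convergence of the moments implies weak convergence of the spectral distribution. Write the part of the limit on $(0,1]$ as $e^{-\tau}\omega_s$, so that $\omega_s$ has moments $\mu_k(s)$. Setting $\zeta=-\beta$ and $\xi=1/(1+\psi)$ in Eq. (15) gives

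$$
\int\frac{\beta x}{1+\beta x}\,d\omega_s(x)=1-\frac1\xi,\qquad \beta=(\xi-1)e^{s\xi}.\tag{16}
$$

The second equation defines $\xi\ge1$ as a real analytic function of $\beta\ge0$. The first therefore extends from small $\beta$ to all $\beta\ge0$. Letting $\beta\to\infty$ shows that $\omega_s$ has total mass one.

The fraction of states with nonzero limiting survival probability thus freezes at $e^{-\tau}$ once the Ehrenfest time has passed. These states decay probabilistically: $\mu_2=(1+s)e^{-2s}$ is smaller than $\mu_1=e^{-s}$, so $\omega_s$ has weight strictly between $0$ and $1$. Beenakker [21] has studied the corresponding moments for long products of truncated *random* unitary matrices.

### C. Distribution of decay rates

Integrating Eq. (16) against $d\beta/\beta$ gives

$$
\int\ln(1+\beta x)\,d\omega_s(x)=\ln\xi+s(\xi-1-\ln\xi).
$$

Put $\beta=e^{y\theta}$ and let $\theta=\tau+s$ be large. This is the limit that yields the Lyapunov exponents of free products [22]. For $y>1$, Eq. (16) gives $\xi=y+O(1/s)$. For $y\le1$ it gives $\xi=1+O(s^{-1}\ln s)$. Since $\ln(1+x)$ and $\ln^+x$ differ by at most $\ln2$, in both cases

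$$
\lim_{N\to\infty}H(y,\theta)=F_*(y)+O_{y,\tau}(1/\theta).\tag{17}
$$

*Proof of the theorem.* Part (a) follows from Eqs. (7) and (17) with $\delta=0$ and $\theta\to\infty$.

For part (b), use Eq. (7) with $\theta=\ell/y$. Uniformly in $V$,

$$
F_\delta\le F_*+O(1/\ell)+2\sqrt\delta+o(1)\qquad(N\to\infty).
$$

Equation (8), with $N\to\infty$ followed by $\theta\to\infty$, gives

$$
\liminf_{N\to\infty}\mathbb EF_\delta\ge F_*-h(y/2\ell).
$$

Applying $|x|=2x_+-x$ to $x=F_\delta-F_*$ proves Eq. (4).

Finally, $\mathcal N_\delta$ is monotone, so for $0<\eta<y$,

$$
\frac{F_\delta(y)-F_\delta(y-\eta)}\eta\le\mathcal N_\delta(y)\le\frac{F_\delta(y+\eta)-F_\delta(y)}\eta .\tag{18}
$$

The derivative $F_*'(y)=e^{-\tau}(1-1/y)_+$ is continuous. Taking $N\to\infty$, then $\delta\to0$, then $\eta\to0$ proves Eq. (5). ∎

### D. Fractal Weyl law and random matrix regime

The total weight of Eq. (1) is $Ne^{-t_E/t_d}=N^{1-1/\lambda t_d}$. This is the fractal Weyl scaling, here with prefactor one. The shape is the weak-opening limit of the truncated unitary law [3], and it is the same for every $\tau$. In this model the agreement with random matrix theory is therefore not a coincidence at $t_E\sim t_d$. It persists at arbitrarily large fixed $t_E/t_d$, because $\tau$ cancels from Eq. (14).

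The classical rate $1/t_d$, which is the characteristic value of Ref. [1], is the lower edge of the distribution. The median of the long-lived resonances is $2/t_d$, and the fluctuations do not shrink as $\hbar\to0$. The mean rate of the resonances with $\Gamma t_d\le y$ is $t_d^{-1}\ln y/(1-1/y)$, so it grows logarithmically with the cutoff.

For the ideal lead, part (a) and Eq. (18) give

$$
\limsup_{N\to\infty}\mathcal N_0(y)\le\inf_{y'>y}\frac{F_*(y')}{y'-y}.
$$

The right side vanishes for $y\le1$ and is below $e^{-\tau}$ for every $y$. Thus all but $o(N)$ resonances of the deterministic system decay faster than the classical rate.

## V. Summary

We have derived the distribution of resonance decay rates of weakly open cat maps at any fixed ratio of Ehrenfest time to dwell time. Survival probabilities equal $0$ or $1$ before the Ehrenfest time and follow Eq. (16) after it. The boundary condition converts them into the density (1), in which the Ehrenfest time sets the weight and the dwell time sets the shape. The same conclusion holds for any quantum map that satisfies Lemma 2.

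Three limitations remain. At exactly $\delta=0$ we prove only the upper bound. The opening shrinks like $1/\ln N$, so a fixed opening is not covered; there the profile may depend on the system [12]. Finally, we establish Lemma 2 only for linear maps and for a density-one set of $N$.

## Appendix A: Proof of Lemma 2

Put $X_j=U^{-j}XU^j$. It equals $T(v_j)$ up to a phase, where $v_j=A^j(1,0)$. Hence

$$
X_iX_j=\mathbf e(u_{j-i}/N)\,X_jX_i,\qquad u_j=\det(v_0,v_j).
$$

We have $u_0=0$, $u_1\neq0$ and $u_{j+1}=(\mathrm{tr}A)u_j-u_{j-1}$. Therefore $|u_j|\asymp e^{\lambda|j|}$ for $j\ne0$, and any two of the $v_j$ are linearly independent. Also $\langle T(v)\rangle=0$ unless $v\equiv0\bmod N$.

**Smoothing.** Let $\phi(x)=\sum_{|\nu|\le\Delta}c_\nu\mathbf e(\nu x)$ be the Fejér mean of the indicator of the opening, with $2\le\Delta\le N$. Then

$$
0\le\phi\le1,\qquad|c_\nu|\le\min(\epsilon,1/|\nu|),\qquad\sum_\nu|c_\nu|^2\le\epsilon .
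$$

At distance $x$ from the ends of the arc, $\phi$ differs from the indicator by $O(1/(1+\Delta x))$. Consequently

$$
\Big\|P_j-\sum_\nu c_\nu X_j^\nu\Big\|_1=O(\Delta^{-1}\ln\Delta).
$$

The commutator of two smoothed projectors has norm $O(\Delta^2|u_{j-i}|/N)$. For $|i-j|\le t_E/2$ we have $|u_{j-i}|=O(\sqrt N)$, and the choice $\Delta=\lfloor N^{1/8}\rfloor$ proves the first claim.

For Eq. (12) we show that the mean of the sum over $L<N\le2L$ tends to zero. Markov's inequality and a diagonal argument over $\pi$ and integer $\theta$ then give a single set of density one.

Take $\Delta=\lceil\epsilon^{-b-2}\rceil$. There are $O(\epsilon^{-b})$ tuples $\mathbf j$, so smoothing changes the sum by $o(1)$. The moduli $|c_\nu|$ do not depend on $N$ within the dyadic range. Recall that $\epsilon\asymp1/\ln L$. We write $\lesssim$ for inequalities up to powers of $\ln(1/\epsilon)$, and call a quantity negligible if it is smaller than every power of $\epsilon$.

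**Removing accidental relations.** Expand $W_\pi$ in Fourier indices $\nu_1,\dots,\nu_m$, and put $\bar\nu_a=\sum_{\pi(i)=a}\nu_i$. A term vanishes unless

$$
\sum_a\bar\nu_av_{j_a}\equiv0\bmod N.\tag{A1}
$$

Only $(\ln L)^{O(1)}$ vectors occur on the left, each of size $L^{O(1)}$. By the divisor bound, each nonzero one vanishes modulo $N$ for at most $L^{o(1)}$ values of $N$. These $N$ contribute negligibly to the mean. For all other $N$, Eq. (A1) is an equality in $\mathbb Z^2$. Exceptional dimensions are removed in a similar way in Ref. [23].

**Nearby times.** Group the times into clusters by cutting at all gaps larger than $g=C\ln\Delta$, with $C$ large. Then Eq. (A1) holds in each cluster separately.

To see this, let $w$ be the partial sum over the times before such a gap, so that $-w$ is the sum over the times after it. Let $j$ be an integer in the middle of the gap. The first expression bounds the unstable component of $A^{-j}w$ by $O(\Delta e^{-\lambda g/2})$. The second gives the same bound on its stable component. An integer vector this short is zero.

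The sum of $\prod|c_{\nu_i}|$ over the indices of one label is $\lesssim1$. It is $\lesssim\epsilon$ if $\bar\nu_a$ is prescribed. In a cluster with one label, $\bar\nu_a=0$. In a larger cluster, two of the $\bar\nu_a$ are determined by the others.

A tuple with $b'<b$ clusters therefore has $|W_\pi|\lesssim\epsilon^{b'+1}$. There are $\lesssim\epsilon^{-b'}$ such tuples, so their total contribution to Eq. (12) is $\lesssim\epsilon$.

**Separated times.** For the remaining tuples all $\bar\nu_a$ vanish, and $|W_\pi|\lesssim\epsilon^b$. We may discard those for which some $|j_a-j_{a'}|$ lies within $\sqrt{\ln L}$ of $\lambda^{-1}\ln L$, since they form a fraction $O(\sqrt\epsilon)$. Sorting the operators by label gives

$$
W_\pi=\sum_{\text{all }\bar\nu_a=0}\ \prod_ic_{\nu_i}\prod_{a>a'}\mathbf e\Big(\frac{u_{j_{a'}-j_a}}N B_{aa'}\Big),\qquad
B_{aa'}=\sum_{\substack{i<i'\\ \pi(i)=a,\ \pi(i')=a'}}\nu_i\nu_{i'} .\tag{A2}
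$$

If $a$ and $a'$ do not cross, $B_{aa'}$ contains a factor $\bar\nu_a$ or $\bar\nu_{a'}$ and vanishes.

Suppose $\kappa_\pi=1$. Then all remaining phases are $1+O(\Delta^2e^{-\lambda\sqrt{\ln L}})$. Up to a negligible error,

$$
W_\pi=\prod_a\int_0^1\phi^{|\pi^{-1}(a)|}\,dx=\epsilon^b(1+o(1)),
$$

as required.

**Crossings beyond the Ehrenfest time.** Suppose $\kappa_\pi=0$. Choose crossing labels $a,a'$ more than $t_E$ apart, and four positions at which they alternate. Fix all other Fourier indices. The four chosen indices are then $x,\ y,\ \alpha-x,\ \alpha'-y$, with $\alpha,\alpha'$ fixed.

The coefficient of $xy$ in the form $B$ belonging to this pair is $\pm1$. All other terms in the exponent of Eq. (A2) are affine in $(x,y)$. The sum over $x,y$ thus takes the form

$$
\Sigma=\sum_{x,y}f_1(x)f_2(y)\,\mathbf e(uxy/N),\qquad u=\pm u_{j_{a'}-j_a},
$$

with $|f_1(x)|=|c_xc_{\alpha-x}|$ and $|f_2(y)|=|c_yc_{\alpha'-y}|$. In particular $\sum|f_i|\le\epsilon$ and $\sum|f_i|^2\le\epsilon^3$. Two applications of the Cauchy–Schwarz inequality give

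$$
|\Sigma|^4\le\epsilon^4\sum_{x,x',y,y'}|f_1(x)f_1(x')f_2(y)f_2(y')|\;\mathbf e(Q/N),\qquad Q=u(x-x')(y-y').
$$

The terms with $Q=0$ contribute at most $2\epsilon^9$. All other terms have $cLe^{\lambda\sqrt{\ln L}}\le|Q|\le L^{O(1)}$.

For these we use van der Corput's estimate [24]. If $|f^{(k)}|\asymp\Lambda$ on $[L,2L]$ for some $k\ge2$, then

$$
\frac1L\Big|\sum_{L<N\le2L}\mathbf e(f(N))\Big|=O\Big(\Lambda^{\frac1{2^k-2}}+L^{-2^{2-k}}\Lambda^{-\frac1{2^k-2}}\Big).
$$

For $f(N)=Q/N$ we have $\Lambda=|Q|L^{-k-1}$. If $|Q|\le L^{5/2}$, take $k=2$. Otherwise take the bounded $k\ge3$ for which $L^{-3/2}\le\Lambda<L^{-1/2}$. In both cases the right side is negligible.

The mean of $|\Sigma|$ over $N$ is therefore $O(\epsilon^{9/4})$. Summing over the indices held fixed gives a factor $\lesssim\epsilon^{b-2}$. The mean of $|W_\pi|$ is thus $\lesssim\epsilon^{b+1/4}$, and its sum over $\mathbf j$ tends to zero. ∎

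## Appendix B: Convergence of the expansion

Fix an integer $n_0>2\theta/\tau$. Divide the $n$ times into $n_0$ consecutive windows of nearly equal length. For large $N$ each window is shorter than $t_E/2$. Then $D_n^k$ is a product of $p=2kn_0$ factors, each of which is the ordered product of the $q_j$ in one window, or its adjoint.

Truncate each factor to the terms with at most $d$ projectors $P_j$. Grouping the omitted terms by their first $d+1$ projectors gives the remainder

$$
R_d=(-1)^{d+1}\sum_{|J|=d+1}P_J\prod_{j>\max J}q_j ,
$$

where $P_J$ is the ordered product over $J$ and all times lie in the window.

Since $p$ is even, $\|R_d\|_p^p$ is a sum of $(\ln N)^{O(1)}$ traces of words of length $O(\ln N)$, indexed by sets $J_1,\dots,J_p$. By the first part of Lemma 2, these words may be reordered with total error $o(1)$. Using $P_j^2=P_j$, each becomes $P_JCP_J^\dagger$, where $J=\bigcup_iJ_i$ and $C$ is a contraction. Its normalized trace has modulus at most $\langle P_J^\dagger P_J\rangle$.

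By Eq. (12), the sum of $\langle P_J^\dagger P_J\rangle$ over $|J|=b$ tends to $(\theta/n_0)^b/b!$. At most $2^{pb}$ tuples $(J_i)$ have the same union. Therefore

$$
\limsup_{N\to\infty}\|R_d\|_p^p\le\sum_{b>d}\frac{(2^p\theta)^b}{b!}\equiv\eta_d^{\,p},\qquad \eta_d\to0\quad(d\to\infty).
$$

By Hölder's inequality, the truncation changes $\langle D_n^k\rangle$ by at most $p\eta_d(1+\eta_d)^{p-1}+o(1)$.

The truncated trace involves finitely many patterns. By Eq. (12) and convergence of Riemann sums, it tends to the series (13) restricted to at most $d$ points per window on each strand. That series converges absolutely, so letting $d\to\infty$ proves Eq. (13). ∎
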